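\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Hardy--H\'enon parabolic systems]
{Optimal Liouville-type theorems and universal estimates for Hardy--H\'enon parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system $u_t-\Delta u=|x|^av^p$, $v_t-\Delta v=|x|^bu^q$ with $a,b>-2$, $p,q\ge1$ and $pq>1$. For $N\ge 6+\max\{a,b,2a,2b\}$, we prove that it has a nontrivial nonnegative solution in $\R^N\times\R$ if and only if $(p,q)$ lies on or above the weighted critical hyperbola. No symmetry or growth condition is imposed, and the nonexistence range includes Sobolev supercritical exponents. The theorem follows from a universal local energy estimate. We apply it to obtain universal blow-up and decay rates.
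\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the parabolic system
\begin{equation}\label{sys}
u_t-\Delta u=|x|^av^p,\qquad v_t-\Delta v=|x|^bu^q
\end{equation}
in open subsets of $\R^N\times\R$. The standing assumptions are
\[
N\ge3,\qquad a,b>-2,\qquad p,q\ge1,\qquad pq>1 .
\]
A \emph{solution} is a pair of nonnegative continuous functions which are $C^{2,1}$ and satisfy \eqref{sys} for $x\neq0$. It is \emph{entire} if it is defined in $\R^N\times\R$.

The system is invariant under $(u,v)\mapsto(R^\alpha u,R^\beta v)(Rx,R^2t)$, where
\[
\alpha=\frac{2+a+p(2+b)}{pq-1},\qquad \beta=\frac{2+b+q(2+a)}{pq-1}.
\]
We write $\alpha_0,\beta_0$ for these numbers when $a=b=0$. The regions below the weighted critical hyperbola and below the Sobolev hyperbola are given respectively by
\begin{align}
\frac{N+a}{p+1}+\frac{N+b}{q+1}&>N-2,\label{S}\\
\frac{N}{p+1}+\frac{N}{q+1}&>N-2.\label{S0}
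\end{align}
Condition \eqref{S} is equivalent to $\alpha+\beta>N-2$.

\subsection{Liouville-type theorems}
For the scalar equation $u_t-\Delta u=|x|^au^p$, Phan \cite{Ph13} conjectured that there is no positive entire solution when $1<p<(N+2+2a)/(N-2)$. He proved this for bounded radial solutions, and for all bounded solutions in a smaller range. The conjecture was established by Quittner \cite{Qu} for $a=0$, and recently by Guo, Wang and Yuan \cite{GWY} for $a\ge0$.

The system \eqref{sys} is not a gradient flow, and less is known about it. Two special cases have just been settled. The first concerns steady states and was conjectured in \cite{Ph12}.

\medskip\noindent{\bf Theorem A.} {\it System \eqref{sys} has no positive steady state in $\R^N$ if \eqref{S} holds. It has a positive radial steady state in $\R^N$ if \eqref{S} fails.}

\medskip\noindent{\bf Theorem B.} {\it Let $a=b=0$ and $\min\{p,q\}\le2$. If \eqref{S0} holds, then \eqref{sys} has no positive entire solution.}

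\medskip
The nonexistence part of Theorem A is due to OpenAI \cite{OA}, and the existence part to Bidaut-V\'eron and Giacomini \cite[Theorem 1.4]{BVG}. Theorem B is due to Guo, Peng, Wang and Yuan \cite{GPWY}, and it proves the parabolic Lane--Emden conjecture for $N\ge6$. These papers also allow one exponent to be less than $1$. For time-dependent solutions of the weighted system, the nonexistence results we know of are of Fujita type (see \cite{MH}) and require $\max\{\alpha,\beta\}\ge N$.

Our main result is the parabolic counterpart of Theorem A. For any given weights, it holds in all dimensions above an explicit threshold.

\begin{theorem}\label{th1}
Let $N\ge6+\max\{a,b,2a,2b\}$. Then \eqref{sys} has no nontrivial entire solution if and only if \eqref{S} holds.
\end{theorem}

The dimension is only used to place one of the two nonlinearities in the range
\begin{equation}\label{H}
q<2,\qquad (q-2)(N-2)<b<N-2 .
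\end{equation}
For general $N\ge3$ we prove the following.

\begin{theorem}\label{th2}
Assume \eqref{S} and one of the following conditions:
\begin{itemize}
\item[(i)] \eqref{H} holds, or it holds with $(p,a)$ in place of $(q,b)$;
\item[(ii)] $\min\{p,q\}=1$ and $a,b>2-N$;
\item[(iii)] $N\ge7$, $a,b\ge0$ and \eqref{S0} holds.
\end{itemize}
Then every entire solution of \eqref{sys} vanishes identically.
\end{theorem}

\begin{remark}
(a) Theorem \ref{th1} covers all Hardy weights $a,b\le0$ when $N\ge6$, and the Coulomb weights $a=b=-1$ when $N\ge5$.

(b) For positive weights, \eqref{S} contains pairs above the Sobolev hyperbola, such as $(p,q)=(2,3/2)$ for $N=8$, $a=b=1$. Rescaling about a point $x\neq0$ then leads to a system which has bounded positive steady states. The compactness arguments of \cite{Qu,GPWY} are therefore unavailable. Our nonexistence proof uses no elliptic Liouville theorem.

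(c) We do not settle the problem for all parameters. We obtain nothing when $p,q\ge2$, so the remaining cases of the unweighted conjecture in dimensions $N\le5$ stay open. Exponents less than $1$ are not treated.
\end{remark}

\subsection{Universal energy estimates}
The theorems above come from a local estimate. Put $Q_R=B_R\times(-R^2,R^2)$.

\begin{theorem}\label{th3}
Assume \eqref{S} and \eqref{H}. There exist $\theta\in(0,1)$ and $C>0$, depending only on $N,p,q,a,b$, such that every solution of \eqref{sys} in $Q_R$ satisfies
\[
\iint_{Q_{\theta R}}\left(\frac{|x|^bu^{q+1}+|x|^av^{p+1}}{R^2}
+\frac{v_t^2}{|x|^{b+2}(u+R^{-\alpha})^{q-1}}\right)\le CR^{N-2-\alpha-\beta}.
\]
\end{theorem}

The proof has three ingredients.
\begin{enumerate}
\item The energy identity is tested with a function of $|x|^2+t^2/\Lambda^2$, with $\Lambda$ large. This produces the Pohozaev term, which has a sign by \eqref{S}. It also produces the integral of $u_tv_t$ and a radial pressure term.
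\item The integral of $u_tv_t$ is bounded from below using the convexity of the function $v_t^2(1+u)^{1-q}$ and a weighted Hardy inequality.
\item The pressure is bounded from above by comparing superlevel intervals of $u$ and $v$ on parallel lines, taken at different times.
\end{enumerate}

\begin{remark}
(a) The idea of correcting the energy by a convex function of one time derivative is due to \cite{GPWY}. The comparison of intervals, together with the averaging over directions, is due to \cite{OA}. It was adapted to the scalar parabolic equation in \cite{GWY}, where one also finds the scheme of mass bounds followed by iteration on nested domains.

(b) In \cite{GWY} the comparison is made at fixed time with an elliptic kernel, and $u_t$ is an error controlled by the dissipation. For the system, the dissipation controls $v_t$ but gives no such bound on $u_t$. The main new point here is to keep the heat kernel for $u$ and to read the second equation \emph{backward} in time:
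\[
-v_t-\Delta v=|x|^bu^q-2v_t .
\]
The two kernels are then adjoint to each other, as the comparison requires, and $u_t$ never has to be estimated.
\end{remark}

\subsection{Blow-up and decay estimates}
Below both hyperbolas, the Liouville property gives pointwise bounds. They are local, so they apply under any initial or boundary conditions.

\begin{theorem}\label{th4}
Assume \eqref{S}, \eqref{S0}, and the hypotheses of Theorem \ref{th1} or of Theorem \ref{th2}. Let $(u,v)$ be a solution in $B_R\times(0,T)$, where $0<R,T\le\infty$. For $|x|<R/2$ and $0<t<T$, set $\tau=\min\{t,T-t,R^2\}$. Then
\[
u(x,t)\le C\tau^{-\alpha_0/2}\big(|x|+\sqrt\tau\big)^{\alpha_0-\alpha},\qquad
v(x,t)\le C\tau^{-\beta_0/2}\big(|x|+\sqrt\tau\big)^{\beta_0-\beta},
\]
where $C=C(N,p,q,a,b)$.
\end{theorem}

Thus blow-up is never faster than the ODE rate at a point $x\neq0$, or than the self-similar rate at the origin. The choice $R=T=\infty$ gives a universal decay rate for global solutions of the Cauchy problem.

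Theorem \ref{th3} is proved in Section 2, Theorems \ref{th1} and \ref{th2} in Section 3, and Theorem \ref{th4} in Section 4. The Appendix contains the regularity facts that justify our computations at $x=0$.

\section{Universal energy estimates}

We write $L=\partial_t-\Delta$, $L^*=-\partial_t-\Delta$, $f=|x|^av^p$, $g=|x|^bu^q$, and
\[
\mu=\frac1{q+1},\quad \nu=\frac1{p+1},\quad \sigma=1-\mu-\nu\in(0,1),\quad s=q-1,\quad r=\frac{q+1}{q}.
\]
Condition \eqref{S} says that
\[
\gamma:=(N+a)\nu+(N+b)\mu-(N-2)>0 .
\]
Let $\Gamma(x,t)$ be the heat kernel, extended by zero for $t\le0$. Let $Kh=\Gamma*h$ be the space-time convolution, and let $K^*$ be the adjoint of $K$.

Fix $\Lambda=1+2/\gamma$ and $R_0=\Lambda+4$, and set
\[
\Omega_\rho=\{|x|^2+t^2/\Lambda^2<\rho\},\qquad \Q=B_2\times(-\Lambda-1,\Lambda+1).
\]
In this section $(u,v)$ is a solution in $Q_{R_0}$, and $w=1+u$. The positive constants $c,C,m,\kappa$ depend only on $N,p,q,a,b$ and may change from line to line; $\kappa$ is small. We assume \eqref{H}, except in parts (i) and (ii) of the first lemma.

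\begin{lemma}\label{mass}
{\rm(i)} We have $\sup_{|t|\le\Lambda+1}\int_{B_2}(u+v)\,dx+\iint_\Q(f+g)\le C$.

{\rm(ii)} On each compact subset of $\Q$, $|u-K(1_\Q f)|$ is bounded independently of the solution.

{\rm(iii)} If $s>0$, then for all $\eps\in(0,1)$,
\[
\iint_{\Omega_1}\mathcal M_\eps\le C,\qquad
\mathcal M_\eps:=|x|^b\big((u+\eps)^{s-1}f+(u+\eps)^{s-2}|\nabla u|^2\big).
\]
\end{lemma}

\begin{proof}
(i) We use Kaplan's eigenfunction method. Let $\lambda_1,\varphi$ be the first Dirichlet eigenvalue and eigenfunction of $\{1<|x|<2\}$, with $\int\varphi=1$. Put $t_0=\Lambda+2$ and $(X,Y)=e^{\lambda_1(t-t_0)}\int(u,v)\varphi\,dx$. By Jensen's inequality, $X'\ge cY^p$ and $Y'\ge cX^q$ on $[t_0,t_0+1]$. Hence
\[
(XY)'\ge c\,(X^{q+1}+Y^{p+1})\ge c\,(XY)^{1/(\mu+\nu)} .
\]
Since $\mu+\nu<1$, this forces $XY\le C$ at time $t_0+\frac12$. As $X,Y$ are nondecreasing, the first inequality then gives $X(t_0)+Y(t_0)\le C$.

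Let $\xi$ solve $L^*\xi=0$ in $B_3\times(-\infty,t_0)$, with zero boundary values and $\xi(t_0)=\varphi$ (extended by zero). Then $\xi\ge c$ on $\overline\Q$. For $|t|\le\Lambda+1$, Green's formula gives
\[
\int u\xi(t)\,dx+\int_t^{t_0}\!\!\int f\xi\le X(t_0).
\]
The same argument applies to $v$ and $g$.

(ii) The difference is caloric in $\Q$, and it is bounded in $L^1(\Q)$ by (i).

(iii) Let $b_-=\min\{b,0\}$, and fix $0\le\chi\in C_c^\infty(\Q)$ with $\chi=1$ on $\Omega_1$. We test
\[
L(u+\eps)^s=s(u+\eps)^{s-1}f+s(1-s)(u+\eps)^{s-2}|\nabla u|^2
\]
with $|x|^{b_-}\chi$, and obtain
$\iint_{\Omega_1}\mathcal M_\eps\le C\iint_{\operatorname{supp}\chi}|x|^{b_--2}w^s$.
For $\eta\in(0,1)$, the integral $\int_{B_2}|x|^{\eta-2}|x-x'|^{2-N}dx$ is bounded in $x'$. So (i) and (ii) yield $\iint_{\operatorname{supp}\chi}|x|^{\eta-2}w\le C_\eta$. By H\"older's inequality, it remains to check that $|x|^{-2+(b_--\eta s)/(1-s)}\in L^1(B_2)$. This holds for small $\eta$, because $b_->-(1-s)(N-2)$ by \eqref{H}.
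\end{proof}

We now introduce the dissipation. Let
\[
z=v_t,\qquad \zeta=zw^{-s/2},\qquad \Psi=|x|^{-b}\zeta^2,\qquad
\B=2\Big|\nabla\zeta-\frac{s\zeta\nabla u}{2w}\Big|^2+s(1-s)\frac{\zeta^2|\nabla u|^2}{w^2}.
\]
The quantity $\B$ is the Hessian of $(z,u)\mapsto z^2(1+u)^{-s}$ evaluated on $(\nabla z,\nabla u)$. Since $Lz=q|x|^bu^su_t$, the chain rule gives
\begin{equation}\label{chain}
L(\zeta^2)=2q|x|^b(u/w)^su_tv_t-s\zeta^2f/w-\B .
\end{equation}
Minimizing $\B$ over the vector $\zeta\nabla u/w$, and using $w^{-s/2}\nabla z=\nabla\zeta+s\zeta\nabla u/(2w)$, we find
\begin{equation}\label{coer}
\B\ge\frac{4(1-s)}{2-s}|\nabla\zeta|^2,\qquad \B\ge c\,w^{-s}|\nabla z|^2 .
\end{equation}
Define
\[
\D=|x|^{-b}\Big(\B+\frac{s\zeta^2f}{w}+\frac{\zeta^2}{|x|^2}\Big),\qquad
\E(\rho)=1+\iint_{\Omega_\rho}(ug+vf+\D).
\]
We have $\E(1)<\infty$ (see the Appendix), and $\Psi\le\D$ in $\Omega_1$. Our goal is the bound $\E(1/2)\le C$.

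Fix $\rho,d$ with $\frac12\le\rho<\rho+5d\le1$. Write $\Omega^j=\Omega_{\rho+jd}$ and $\E=\E(\rho+5d)$. We use the following conventions.
\begin{itemize}
\item $X\lesssim Y$ means $X\le Cd^{-m}Y$.
\item $X$ is \emph{negligible} if $|X|\lesssim\E^{1-\kappa}$.
\item $X\simeq Y$ means that $X-Y$ is negligible.
\end{itemize}
The main cut-off functions, all supported in $\overline{\Omega^1}$, are
\[
\varrho=(\rho+d-|x|^2-t^2/\Lambda^2)_+,\qquad \phi=\varrho^{10},\qquad \phi_1=10\varrho^9,\qquad \phi_2=90\varrho^8 .
\]
We also fix $\chi_j\in C_c^\infty(\Omega^{j+1})$ with $0\le\chi_j\le1$, $\chi_j=1$ on $\Omega^j$ and $\|\chi_j\|_{C^2}\lesssim1$.

\begin{lemma}\label{lower}
Let $\omega=|x|^{-b/q}$. Then
\begin{gather}
\iint_{\Omega^4}\Psi+\iint_{\Omega^3}\omega\,(v+|\nabla v|+|z|)^r\lesssim\E^{1-\kappa},\label{low}\\
\iint_{\Omega^2}\omega\,(g+|\nabla^2v|+|\nabla z|)^r\lesssim\E .\label{top}
\end{gather}
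\end{lemma}

\begin{proof}
{\it Step 1. Estimate of $\Psi$.} Fix $t\in(-\Lambda,\Lambda)$. Let $A=1+\int(ug+\D)\,dx$, the integral being taken over the section of $\Omega^5$ at time $t$. In this step all norms are spatial.

By \eqref{H} there is $s'\in(s,1)$ with $b>-N(1-s')$. Lemma \ref{mass}(i) and H\"older's inequality give $\int_{B_1}|x|^bw^{s'}\le C$. By \eqref{coer} and H\"older's inequality again,
\[
\|\nabla(\chi_4z)\|_1\lesssim A^{1/2},\qquad \|\chi_4g\|_1\le CA^{(q-s')/(q+1-s')}.
\]
The last exponent is less than $\frac12$, since $q-s'<1$. Let $j_\ell$ be a mollifier at scale $\ell=A^{-1/6}$. Since $z=\Delta v+g$ and $\int_{B_2}v\le C$, we get
\[
\|\chi_4z\|_1\le\ell\|\nabla(\chi_4z)\|_1+\|j_\ell*(\chi_4z)\|_1
\lesssim\ell A^{1/2}+\ell^{-2}+\|\chi_4g\|_1\lesssim A^{1/2-\kappa}.
\]

Put $Z=\chi_4|x|^{-b/2}\zeta$. Then $|Z|\le|x|^{-b/2}|\chi_4z|$, so $\|Z\|_{1/2}\le C\|\chi_4z\|_1$ by the Cauchy--Schwarz inequality. Also $\|Z\|_{2N/(N-2)}\le C\|\nabla Z\|_2\lesssim A^{1/2}$. Interpolation gives $\|Z\|_2^2\lesssim A^{1-\kappa}$. Since $\int A\,dt\le C\E$, the integral $\iint_{\Omega^4}\Psi$ is negligible.

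{\it Step 2. The other terms.} We have $1<r\le2$, $\iint_{\Omega^5}|x|^bw^{q+1}\le C\E$, and
\[
\omega|h|^r=\big(|x|^{-b}w^{-s}|h|^2\big)^{r/2}\big(|x|^bw^{q+1}\big)^{1-r/2}
\]
for any $h$. Taking $h=z$ and $h=\nabla z$, we see that $\iint_{\Omega^4}\omega|z|^r$ is negligible and that $\iint_{\Omega^4}\omega|\nabla z|^r\le C\E$. As $\omega g^r=ug$, we also get $\iint_{\Omega^4}\omega|\Delta v|^r\lesssim\E$.

Since $-N<-b/q<N(r-1)$, the weight $\omega$ is in the Muckenhoupt class $A_r$. Hence the maximal operator $\mathbf M$ and the Riesz transforms are bounded on $L^r(\omega\,dx)$; see \cite[Chapter V]{St}. For $0<\ell\le d/3$, the Newtonian representation of $v$ in $B_\ell(x)$ and Lemma \ref{mass}(i) give
\[
v+|\nabla v|\le C\ell\,\mathbf M(1_{\Omega^4}\Delta v)+C\ell^{-N-1}\qquad\text{a.e. in }\Omega^3 .
\]
The choice $\ell=\frac d3\E^{-\kappa}$ completes the proof of \eqref{low}. Finally,
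$\iint\omega|\nabla^2(\chi_2v)|^r\le C\iint\omega|\Delta(\chi_2v)|^r\lesssim\E$.
\end{proof}

Since $\mu+1/r=1$, Lemma \ref{lower} and H\"older's inequality show that
\begin{equation}\label{prod}
\iint_{\Omega^2}u\,(v+|\nabla v|+|z|)\lesssim\E^{1-\kappa},\qquad
\iint_{\Omega^2}u\,(g+|\nabla^2v|)\lesssim\E .
\end{equation}
For $\chi\in C_c^2(\Omega^2)$, the backward form of the second equation reads
\begin{equation}\label{back}
L^*(\chi v)=\chi g+\mathcal R_\chi,\qquad
\mathcal R_\chi=-2\chi z-(\chi_t+\Delta\chi)v-2\nabla\chi\cdot\nabla v .
\end{equation}
In particular $\iint\chi vf=\iint\chi ug+\iint u\mathcal R_\chi$. If $\|\chi\|_{C^2}\lesssim1$, then integration by parts and \eqref{prod} give
\begin{equation}\label{equiv}
\iint\chi\,\partial_iu\,\partial_jv\simeq-\iint\chi u\,\partial_{ij}v,\qquad
\iint\chi\nabla u\cdot\nabla v\simeq\iint\chi ug\simeq\iint\chi vf .
\end{equation}

The next lemma shows that $u_tv_t$ has the right sign on average.

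\begin{lemma}\label{diss}
There is $c>0$ such that $c\iint\phi\D-\iint\phi u_tv_t\lesssim\E^{1-\kappa}$.
\end{lemma}

\begin{proof}
We test \eqref{chain} with $|x|^{-b}\phi$. Since $-\Delta|x|^{-b}=b(N-2-b)|x|^{-b-2}$ and $|\nabla\phi|\le C|x|$, we get
\begin{align*}
2q\iint\phi\Big(\frac uw\Big)^su_tv_t\ge{}&\iint\phi|x|^{-b}\Big(\B+\frac{s\zeta^2f}w\Big)\\
&+b(N-2-b)\iint\frac{\phi\Psi}{|x|^2}-C\iint_{\Omega^1}\Psi .
\end{align*}
The weighted Hardy inequality, applied to $\varrho^5\zeta$, gives for each $\eta>0$
\[
\iint\phi|x|^{-b}|\nabla\zeta|^2\ge(1-\eta)\frac{(N-2-b)^2}4\iint\frac{\phi\Psi}{|x|^2}-C_\eta\iint_{\Omega^1}\Psi .
\]
By \eqref{H},
\[
\frac{1-s}{2-s}(N-2-b)^2+b(N-2-b)=\frac{(N-2-b)\big(b+(1-s)(N-2)\big)}{2-s}>0 .
\]
We apply \eqref{coer} to $(1-\eta)\B$, keep $\eta\B$, and take $\eta$ small. This yields
\[
\iint\phi(u/w)^su_tv_t\ge c\iint\phi\D-C\iint_{\Omega^1}\Psi .
\]
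The last term is negligible by \eqref{low}, so the lemma is proved if $s=0$.

For $s>0$, it remains to estimate $\iint\phi\,\vartheta(u)u_tz$, where $\vartheta(u)=1-(u/(1+u))^s$. Write $\vartheta_\eps,\vartheta_\eps'$ for the values of $\vartheta,\vartheta'$ at $u+\eps$, with $\eps\in(0,1)$. Then
\[
0\le\vartheta_\eps\le w^{-1},\qquad |\vartheta_\eps'|\le s(u+\eps)^{s-1}w^{-s-1}.
\]
Using $u_t=\Delta u+f$, we find
\[
\iint\phi\vartheta_\eps u_tz=\iint\Big(\phi\vartheta_\eps zf-\phi\vartheta_\eps\nabla z\cdot\nabla u
-\phi\vartheta_\eps'z|\nabla u|^2-\vartheta_\eps z\nabla u\cdot\nabla\phi\Big).
\]
Each of the four integrands is bounded in absolute value by $C(\D\mathcal M_\eps)^{1/2}1_{\Omega^1}$. By Lemma \ref{mass}(iii), the integral is at most $C\E^{1/2}$ in absolute value. We conclude by letting $\eps\to0$.
\end{proof}

We come to the central estimate. For $\xi\in\R^N$, define the pressure
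\[
\Pi(\xi)=-2u\,\nabla^2v(\xi,\xi)-\sigma|\xi|^2ug .
\]

\begin{lemma}\label{press}
We have $\iint\phi_2\,\Pi(x)\lesssim\E^{1-\kappa}$.
\end{lemma}

\begin{proof}
{\it Step 1. Freezing the direction.} Let $\delta\in(0,\frac12]$. Choose at most $C\delta^{-N}$ points $x_i\in B_1$ and functions $0\le\eta_i\in C_c^\infty(B_\delta(x_i))$, with $\sum\eta_i^2=1$ in $B_1$ and $|\nabla^j\eta_i|\le C\delta^{-j}$ for $0\le j\le3$. Put $\psi_i=\eta_i\sqrt{\phi_2}\in C_c^3$.

We claim that, whenever $|x_i|>2\delta$, there is a unit vector $e_i$ such that
\begin{equation}\label{claim}
\Big|e_i-\frac{x_i}{|x_i|}\Big|<\delta,\qquad \iint\psi_i^2\,\Pi(e_i)\le C(d\delta)^{-m}\E^{1-\kappa}.
\end{equation}
This implies the lemma. Indeed, on $B_\delta(x_i)$ we have
\[
\big|\Pi(x)-|x_i|^2\Pi(e_i)\big|\le C\delta u\,(g+|\nabla^2v|).
\]
If $|x_i|\le2\delta$, the same bound holds for $|\Pi(x)|$ itself. Summing over $i$ and using \eqref{prod}, we get
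\[
\iint\phi_2\Pi(x)\lesssim\delta\E+\delta^{-m-N}\E^{1-\kappa},
\]
and it suffices to take $\delta=\frac12\E^{-\kappa/(2m+2N)}$.

We now fix $i$ and write $\psi=\psi_i$, $S=\operatorname{supp}\psi$ and $\mathcal R=\mathcal R_\psi$. \emph{For the rest of this proof, $\lesssim$, $\simeq$ and ``negligible'' allow a factor $C(d\delta)^{-m}$.} Since $\delta\le|x|\le1$ on $S$, powers of $|x|$ are absorbed in this factor. Norms and the pairing $\langle\cdot,\cdot\rangle$ refer to the strip $\Sigma=\R^N\times(-\Lambda,\Lambda)$.

\smallskip
{\it Step 2. Forward and backward potentials.} Set
\[
U=K(\psi f),\qquad V=K^*(\psi g),\qquad W=K\big((\psi_t+\Delta\psi)u-2\dv(u\nabla\psi)\big).
\]
By the first equation and \eqref{back},
\begin{equation}\label{rep}
\psi u=U+W,\qquad \psi v=V+K^*\mathcal R .
\end{equation}
By Lemma \ref{mass}(ii),
\begin{equation}\label{Uw}
0\le U\le CK(1_Sf)\le Cw\quad\text{on }S .
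\end{equation}
The parabolic $L^k$ estimates say that $K$, $\nabla K$, $\nabla^2K$ and their adjoints are bounded on $L^k(\Sigma)$ for $1<k<\infty$. Hence $\|\nabla W\|_{q+1}\lesssim\|1_Sw\|_{q+1}\lesssim\E^\mu$. Lemma \ref{mass}(i) gives $\sup_{|t|<\Lambda}\int|W|\,dx\lesssim1$. By the Gagliardo--Nirenberg inequality and Lemma \ref{lower}, we therefore have
\begin{equation}\label{norms}
\begin{aligned}
\|W\|_{q+1}&\lesssim\E^{\mu-\kappa},&\quad \|\nabla W\|_{q+1}+\|1_Sw\|_{q+1}&\lesssim\E^{\mu},\\
\|\mathcal R\|_r&\lesssim\E^{1/r-\kappa},&\quad \|\nabla\mathcal R\|_r+\|\psi g\|_r+\|\nabla^2V\|_r&\lesssim\E^{1/r}.
\end{aligned}
\end{equation}

For a unit vector $e$, let $P_e$ be the convolution with the \emph{nonnegative} kernel
\[
-(x\cdot e)\,\partial_e\Gamma=\frac{(x\cdot e)^2}{2t}\Gamma=\Gamma+2t\,\partial_{ee}\Gamma .
\]
Since $t\Gamma=\Gamma*\Gamma$, we have $\langle\psi g,P_e(\psi f)\rangle=\langle\psi g+2\partial_{ee}V,U\rangle$. By \eqref{rep} and \eqref{norms}, we may replace $U$ by $\psi u$, and then $V$ by $\psi v$, at the cost of negligible errors. Using \eqref{prod}, we obtain, uniformly in $e$,
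\begin{equation}\label{Pe}
\langle\psi g,P_e(\psi f)\rangle\simeq\iint\psi^2\,(ug+2u\,\partial_{ee}v).
\end{equation}

\smallskip
{\it Step 3. Short intervals and the choice of $e$.} Let $\ell\in(0,\frac12]$ and $k=\ell^{-N-1}$. For $(x,t)\in S$ and $k<\lambda<u(x,t)$, let $I$ be the connected component containing $x$ of
\[
\{u(\cdot,t)>\lambda\}\cap(x+\R e)\cap B_2 .
\]
Let $x_I$ be its midpoint. Put $c_I=\inf_I\psi(\cdot,t)|\cdot|^b$ if $|I|\le\ell$, and $c_I=0$ otherwise. If $c_I>0$, then $I\times\{t\}\subset S$ and $u=\lambda$ at both ends of $I$. Define
\[
g_0=\int_k^{u}q\lambda^{q-1}c_I\,d\lambda,\qquad
g_1=\int_k^{u}q\lambda^{q-1}c_I\,(x-x_I)\cdot e\,d\lambda,\qquad \hat g=\psi g-g_0,
\]
with $g_0=g_1=0$ outside $S\cap\{u>k\}$. These functions are measurable, since the distances from $x$ to the ends of $I$ are lower semicontinuous. Define $f_0,f_1,\hat f$ in the same way from $(v,p,a)$, and call the corresponding intervals $J$. Then
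\begin{equation}\label{sign}
0\le g_0\le\psi g,\quad |g_1|\le\ell\psi g,\qquad 0\le f_0\le\psi f,\quad |f_1|\le\ell\psi f .
\end{equation}

Let $S_e$ be the set of $(x,t)\in S$ for which one of the two segments $x\pm(0,\ell/2)e$ lies in $\{(u+v)(\cdot,t)>k\}$. At points of $S\setminus S_e$, all the intervals $I,J$ have length at most $\ell$. The Lipschitz constants of $\psi|x|^a$ and $\psi|x|^b$ are $\lesssim1$. Therefore
\begin{equation}\label{hats}
\hat g\lesssim(k^q+\ell g+1_{S_e}g)1_S,\qquad \hat f\lesssim(k^p+\ell f+1_{S_e}f)1_S .
\end{equation}

By Lemma \ref{mass}(i), $|\{(u+v)(\cdot,t)>k\}\cap B_2|\le C/k$. Polar coordinates about $x$ show that, for fixed $(x,t)$, the set of $e$ with $(x,t)\in S_e$ has surface measure at most $C\ell^{-N}/k=C\ell$. The function $\Theta=g(u+U)+f(v+V)$ does not depend on $e$. It satisfies $\iint_S\Theta\le C\E$, by \eqref{Uw} and the identity $\iint_SfV=\iint\psi g\,K(1_Sf)$.

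We average over the cap $|e-x_i/|x_i||<\delta$, which has measure at least $c\delta^{N-1}$. This gives a direction $e$ in the cap with $\iint_{S_e}\Theta\lesssim\ell\E$, and we fix it from now on. Since $\iint_S(u+v+U+V)\le C$, it follows from \eqref{hats} that
\begin{equation}\label{err}
\iint_S\big(\hat g\,(u+U)+\hat f\,(v+V)\big)\lesssim\E_\ell:=\ell\E+k^{p+q}.
\end{equation}

\smallskip
{\it Step 4. Recovering the potential energy.} If $c_I>0$, an integration by parts on $I$ gives
\[
\Big|\int_I(x-x_I)\cdot e\;\partial_e(\psi u)+\int_I\psi\,(u-\lambda)\Big|\le\ell\,\|\nabla\psi\|_\infty\,\lambda|I| .
\]
We multiply by $q\lambda^{q-1}c_I$ and sum over the intervals on each line. We then integrate over the lines parallel to $e$, over $t$ and over $\lambda$. Since $\int_0^uq\lambda^{q-1}(u-\lambda)\,d\lambda=\mu u^{q+1}$, we have on $S$
\[
0\le\mu\psi ug-1_{\{u>k\}}\int_k^uq\lambda^{q-1}c_I\,(u-\lambda)\,d\lambda\le u\hat g .
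\]
The same computation applies to $v$. With \eqref{err}, we get
\[
\iint\psi^2(\mu ug+\nu vf)+\langle g_1,\partial_e(\psi u)\rangle+\langle f_1,\partial_e(\psi v)\rangle\lesssim\E_\ell .
\]
Next we insert \eqref{rep}. By \eqref{sign} we have $|Kf_1|\le\ell U$. So \eqref{Uw} and \eqref{norms} give
\begin{gather*}
|\langle g_1,\partial_eW\rangle|\le\ell\|\psi g\|_r\|\nabla W\|_{q+1}\lesssim\ell\E,\\
|\langle f_1,\partial_eK^*\mathcal R\rangle|=|\langle Kf_1,\partial_e\mathcal R\rangle|\le C\ell\iint_Sw|\nabla\mathcal R|\lesssim\ell\E .
\end{gather*}
Consequently
\begin{equation}\label{pot}
\iint\psi^2(\mu ug+\nu vf)+\langle g_1,\partial_eU\rangle+\langle f_1,\partial_eV\rangle\lesssim\E_\ell .
\end{equation}

\smallskip
{\it Step 5. Comparison of intervals.} We show that
\begin{equation}\label{comp}
-\langle g_1,\partial_eU\rangle-\langle f_1,\partial_eV\rangle\le\langle\psi g,P_e(\psi f)\rangle+\langle\hat f,V\rangle+\langle\hat g,U\rangle .
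\end{equation}
Split $U=Kf_0+K\hat f$ and $V=K^*g_0+K^*\hat g$. For any nonnegative $C^1$ function $Z$, we have $-\int_I(x-x_I)\cdot e\,\partial_eZ\le\int_IZ$, because the boundary terms are nonpositive. The potentials $K\hat f$ and $K^*\hat g$ are nonnegative and $C^1$ in $x$. Hence
\[
-\langle g_1,\partial_eK\hat f\rangle\le\langle g_0,K\hat f\rangle\le\langle\hat f,V\rangle,\qquad
-\langle f_1,\partial_eK^*\hat g\rangle\le\langle\hat g,U\rangle .
\]

All sources are bounded with compact support, and $\nabla\Gamma$ is integrable on bounded time intervals. By Fubini's theorem, the quantity
\[
-\langle g_1,\partial_eKf_0\rangle-\langle f_1,\partial_eK^*g_0\rangle-\langle g_0,P_ef_0\rangle
\]
is thus a superposition, with nonnegative weights, of the terms
\begin{multline*}
\int_I\int_J\big[-(x-x_I)+(x'-x_J)+(x-x')\big]\cdot e\;\partial_e\Gamma(x-x',t-t')\\
=h\int_I\int_J\partial_e\Gamma(x-x',t-t'),\qquad h=(x_I-x_J)\cdot e .
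\end{multline*}
Here $x\in I$, $x'\in J$, and the two intervals are taken at times $t>t'$. The last double integral equals $\Phi'(h)$, where $\Phi$ is the convolution of a centered one-dimensional Gaussian with the indicator functions of two centered intervals. Such a function is even and nonincreasing on $(0,\infty)$, so $h\Phi'(h)\le0$.

Finally, $\langle g_0,P_ef_0\rangle\le\langle\psi g,P_e(\psi f)\rangle$, since the kernel of $P_e$ is nonnegative. This proves \eqref{comp}.

\smallskip
{\it Step 6. Conclusion.} Take $\ell=\frac12\E^{-\kappa}$ with $\kappa$ so small that $\E_\ell$ is negligible. By \eqref{equiv}, $\iint\psi^2vf\simeq\iint\psi^2ug$. Combining this with \eqref{pot}, \eqref{comp}, \eqref{err} and \eqref{Pe}, we obtain
\[
\iint\psi^2\big((\mu+\nu)ug-ug-2u\,\partial_{ee}v\big)\lesssim\E^{1-\kappa}.
\]
This is \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
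By scaling, we may assume $R=R_0$. Put
\[
H=\nabla u\cdot\nabla v-\mu ug-\nu vf,\qquad \mathbf J=u_t\nabla v+v_t\nabla u .
\]
For $x\ne0$, the system gives
\begin{gather*}
H_t=\dv\mathbf J-2u_tv_t,\\
\mathbf J=\dv(\nabla u\otimes\nabla v+\nabla v\otimes\nabla u)-\nabla H-(b\mu ug+a\nu vf)\frac{x}{|x|^2}.
\end{gather*}
We test the first identity with $\phi$ and the second with $\nabla\phi=-2\phi_1x$. Since $\phi_t=-2t\phi_1/\Lambda^2$ and $\nabla^2\phi=-2\phi_1\mathrm{Id}+4\phi_2\,x\otimes x$, this gives
\begin{align*}
\iint\phi u_tv_t={}&\iint\phi_1\Big[\Big(N-\frac t{\Lambda^2}\Big)H-2\nabla u\cdot\nabla v-b\mu ug-a\nu vf\Big]\\
&+2\iint\phi_2\big[2(x\cdot\nabla u)(x\cdot\nabla v)-|x|^2H\big].
\end{align*}
Now $N\sigma-2-b\mu-a\nu=-\gamma$. So \eqref{equiv} yields
\[
\iint\phi u_tv_t+\iint\Big(\gamma+\frac{\sigma t}{\Lambda^2}\Big)\phi_1ug\simeq2\iint\phi_2\Pi(x).
\]
In $\Omega_1$ we have $\sigma|t|/\Lambda^2\le1/\Lambda\le\gamma/2$. Lemmas \ref{diss} and \ref{press}, together with \eqref{equiv}, therefore give
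\[
\iint\phi\D+\iint\phi_1(ug+vf)\lesssim\E^{1-\kappa}.
\]
Since $\varrho\ge d$ on $\Omega_\rho$, we have proved
\[
\E(\rho)\le Cd^{-m}\E(\rho+5d)^{1-\kappa}\qquad\text{whenever }\tfrac12\le\rho<\rho+5d\le1 .
\]

With $\rho_j=1-2^{-j-1}$, this implies $\log\E(\rho_j)\le C(j+1)+(1-\kappa)\log\E(\rho_{j+1})$. As $\E(1)<\infty$, iteration gives
\[
\log\E(1/2)\le C\sum_{j\ge0}(j+1)(1-\kappa)^j<\infty .
\]
Finally, $Q_{1/2}\subset\Omega_{1/2}$ and $\D\ge|x|^{-b-2}w^{-s}v_t^2$. The theorem follows with $\theta=1/(2R_0)$.
\end{proof}

\section{Liouville-type theorems}

\begin{proof}[Proof of Theorem \ref{th2}]
(i) By symmetry we may assume \eqref{H}. Let $R\to\infty$ in Theorem \ref{th3}. Since $\alpha+\beta>N-2$, we get $v_t\equiv0$. Then $|x|^bu^q=-\Delta v$ shows that $u$ is independent of $t$ as well. The same theorem now gives
\[
\int_{B_{\theta R}}\big(|x|^bu^{q+1}+|x|^av^{p+1}\big)\,dx\le CR^{N-2-\alpha-\beta}\to0,
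\]
so $u\equiv v\equiv0$.

For the other two cases, we first note that Lemma \ref{mass}(i) and scaling give $\int_{B_R}u(x,t)\,dx\le CR^{N-\alpha}$ for every entire solution and all $R,t$. If $\alpha>N$, it follows that $u\equiv0$, and then $v\equiv0$.

(ii) Say $q=1$. If $b<N-2$, then \eqref{H} holds. Otherwise $\alpha=\beta+2+b>N$.

(iii) Say $q\le p$. Then \eqref{S0} gives $q<(N+2)/(N-2)<2$. By (i), we may assume that $b\ge N-2$, and that $p\ge2$ or $a\ge N-2$. From $b\ge N-2$ we get
\[
(pq-1)(\alpha-N)\ge N+2+a-Np(q-1).
\]
If $p<2$, the right-hand side is positive, since then $a\ge N-2$ and $p(q-1)<2$. If $p\ge2$, then \eqref{S0} and $N\ge7$ give
\[
0\le p(q-1)<\frac{p\,\big(N+4-(N-4)p\big)}{(N-2)p-2}\le\frac{12-N}{N-3}\le\frac{N+2}N .
\]
In both cases $\alpha>N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
If \eqref{S} fails, the steady state of \cite[Theorem 1.4]{BVG}, recalled in Theorem A, is a positive entire solution.

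If \eqref{S} holds, we may assume by symmetry that $(N+b)/(q+1)>(N-2)/2$. This gives
\[
(q-2)(N-2)<6+2b-N\le\min\{0,b\}.
\]
Also $b\le(N-6)/2<N-2$. Thus \eqref{H} holds, and Theorem \ref{th2}(i) applies.
\end{proof}

\section{Blow-up and decay estimates}

We follow the rescaling method of Pol\'a\v cik, Quittner and Souplet \cite{PQS}, in the form used for weights in \cite{Ph13}. Distances are measured in the parabolic metric $|x-x'|+|t-t'|^{1/2}$.

We use the doubling lemma \cite[Lemma 5.1]{PQS} in the following form. Let $M\ge0$ be continuous on a bounded open set $D$, and let $M(P)\operatorname{dist}(P,\partial D)>2k$. Then there is $P'\in D$ which satisfies the same inequality, such that $M(P')\ge M(P)$ and $M\le2M(P')$ within distance $k/M(P')$ of $P'$.

\begin{proof}[Proof of Theorem \ref{th4}]
Under the hypotheses, \eqref{sys} has no nontrivial entire solution. Section 3 also shows that $\min\{p,q\}<2$. Hence the unweighted system has no nontrivial entire solution either, by Theorem \ref{th2}(i).

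{\it Step 1. Away from the origin.} We claim that every solution in $D=\{\frac34<|x|<\frac54\}\times(-h,h)$ satisfies
\begin{equation}\label{ann}
M_0:=u^{1/\alpha_0}+v^{1/\beta_0}\le C\big(1+\operatorname{dist}(\cdot,\partial D)^{-1}\big),
\end{equation}
with $C$ independent of $h>0$. Otherwise the doubling lemma provides solutions $(u_k,v_k)$ and points $(x_k,t_k)$ with $\lambda_k=1/M_0(x_k,t_k)\to0$. The rescaled pairs
\[
(\lambda_k^{\alpha_0}u_k,\lambda_k^{\beta_0}v_k)(x_k+\lambda_kx,t_k+\lambda_k^2t)
\]
satisfy $M_0(0,0)=1$, and $M_0\le2$ within distance $k$ of $(0,0)$. Along a subsequence, their coefficients $|x_k+\lambda_kx|^a$ and $|x_k+\lambda_kx|^b$ tend to positive constants. By parabolic estimates, a further subsequence converges to a nontrivial entire solution of a system with constant coefficients. Since $pq\ne1$, these coefficients can be normalized to $1$. This is a contradiction.

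{\it Step 2. Near the origin.} We claim that every solution in $Q_2$ satisfies $M:=u^{1/\alpha}+v^{1/\beta}\le C$ in $Q_1$. Rescaling by the factor $|x|$ and applying \eqref{ann} with $h=\frac12$, we first get $|x|M\le C$ in $Q_{3/2}$.

If the claim fails, the doubling lemma in $Q_{3/2}$ gives solutions $(u_k,v_k)$ and points $(x_k,t_k)$ with $\lambda_k=1/M(x_k,t_k)\to0$ and $|x_k|\le C\lambda_k$. The pairs
\[
(\lambda_k^\alpha u_k,\lambda_k^\beta v_k)(\lambda_kx,t_k+\lambda_k^2t)
\]
solve \eqref{sys} and satisfy $M\le2$ on sets exhausting $\R^N\times\R$. They also satisfy $M=1$ at the points $(x_k/\lambda_k,0)$, which form a bounded sequence. Their right-hand sides are locally bounded in $L^\infty_tL^l_x$ for some $l>N/2$, so the pairs are locally uniformly H\"older continuous. A subsequence converges to a nontrivial entire solution of \eqref{sys}, which is again a contradiction.

{\it Step 3.} Fix $(x,t)$ as in the statement. If $|x|\le\sqrt\tau/4$, we rescale about $(0,t)$ by the factor $\sqrt\tau/2$. Step 2 gives $u(x,t)\le C\tau^{-\alpha/2}$. If $|x|>\sqrt\tau/4$, we rescale by the factor $|x|$ and apply \eqref{ann} with $h=\tau/|x|^2$. This gives $|x|^\alpha u(x,t)\le C(|x|/\sqrt\tau)^{\alpha_0}$. The two bounds together are the asserted estimate for $u$. The estimate for $v$ follows in the same way.
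\end{proof}

\appendix
\section{Regularity at the origin}

\begin{lemma}\label{reg}
Every solution satisfies \eqref{sys} in the sense of distributions across $x=0$. The functions $u_t$, $v_t$, $|x||\nabla u|$ and $|x||\nabla v|$ are locally bounded. Away from $x=0$, the derivatives $u_t,v_t$ belong to $W^{2,1}_{k,\rm loc}$ for all $k<\infty$ and satisfy the system differentiated in $t$.
\end{lemma}

\begin{proof}
Let $\xi_\eps(x)=\xi(x/\eps)$, where $\xi$ is smooth, $0\le\xi\le1$, $\xi=0$ in $B_1$ and $\xi=1$ outside $B_2$. Then $\int(|\nabla\xi_\eps|+|\Delta\xi_\eps|)=O(\eps^{N-2})$. Since $u,v$ are locally bounded, the first assertion follows on multiplying test functions by $\xi_\eps$.

Locally $|x|^a,|x|^b\in L^l$ for some $l>N/2$. Hence $u,v\in W^{2,1}_{l,\rm loc}$, and the functions
\[
Z_h=\frac{|u(x,t+h)-u(x,t)|+|v(x,t+h)-v(x,t)|}{|h|}
\]
are bounded in $L^l_{\rm loc}$ as $h\to0$. Since $p,q\ge1$, Kato's inequality gives $LZ_h\le C(|x|^a+|x|^b)Z_h$ locally, with $C$ depending on the solution. The local maximum estimate for subsolutions with potential in $L^\infty_tL^l_x$, $l>N/2$ (see \cite{AS}), shows that $Z_h$ is bounded in $L^\infty_{\rm loc}$. So $u_t$ and $v_t$ are locally bounded.

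The remaining assertions follow from interior estimates. For the gradient bounds, we apply them in cylinders of radius $|x|/2$, where $f+g\le C|x|^{-2}$.
\end{proof}

Each integration by parts in Section 2 is justified by inserting $\xi_\eps$ and letting $\eps\to0$. By Lemma \ref{reg}, the additional terms are $O(\eps^{N-2})$. The only exception occurs when \eqref{chain} is tested with $|x|^{-b}$ times a cut-off function. There all derivatives are put on the test function, and the additional terms are $O(\eps^{N-2-b})$, which tends to zero by \eqref{H}. Since $u_tv_t$ and $\zeta$ are locally bounded, this computation and Fatou's lemma also show that $\D$ is locally integrable.

\end{document}
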